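# Cocycle twists of algebras by algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$, acting on a $k$-algebra $A$, and let $\sigma$ be a Hopf 2-cocycle on $\mathcal O(G)$. We show that the twist $A_\sigma$ is noetherian, strongly noetherian or Auslander-Gorenstein exactly when $A$ is. For connected graded algebras the same holds for Auslander regularity and, among Auslander-Gorenstein algebras, for the Cohen-Macaulay property. There is no restriction on $G$ or on the characteristic, and $\mathcal O(G)$ may be replaced by any commutative-by-finite Hopf algebra. This extends a theorem of Davies on finite abelian groups. Along the way we answer a question of Etingof and Gelaki: in characteristic zero, the identity component of a reductive group with a minimal cocycle is a torus.

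## 1 Introduction

### 1.1 Overview

A group action and a 2-cocycle together deform the multiplication of an algebra, and one would like to know which properties survive. Davies [Da, §1.1] considered a finite abelian group, of order invertible in $k$, acting on a connected graded algebra. He showed that twisting preserves the strongly noetherian, AS-regular, Koszul, Auslander regular and Cohen-Macaulay properties.

Finite-dimensional Hopf algebras are treated by Montgomery [Mo] and by Chirvasitu and Smith [CS]. For arbitrary Hopf algebras, the Koszul property is preserved by [JH], and AS-regularity of noetherian or $N$-Koszul algebras by [H+]. Those two properties concern only the trivial module.

The remaining properties concern all modules, and less is known about them for infinite groups. Gradings by lattices are covered by the methods of [Zh]. Over $\mathbb C$, Gelaki proved that the twisted coordinate ring $\mathcal O(G)_\sigma$ is noetherian when $G$ is connected nilpotent [G1], and recently when $G$ is connected solvable [G3]. The obstacle in general is that the cocycles of a reductive group have not been classified [G2]. We prove enough about them to remove it.

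### 1.2 Twisting theory

A *2-cocycle* on a Hopf algebra $H$ is a normalised, convolution invertible form $\sigma:H\otimes H\to k$ satisfying
$$\sigma(f_1g_1,h)\,\sigma(f_2,g_2)=\sigma(f,g_1h_1)\,\sigma(g_2,h_2).$$
The *cocycle twist* $A_\sigma$ of a right $H$-comodule algebra $A$ has product $a*b=a_0b_0\,\sigma(a_1,b_1)$. It is a comodule algebra over the Hopf algebra $H^\sigma$, whose product is $\sigma^{-1}(g_1,h_1)\,g_2h_2\,\sigma(g_3,h_3)$.

**Hypotheses 1.1.** The field $k$ is algebraically closed, of any characteristic. The Hopf algebra $H$ is *commutative-by-finite* (cf. [BC]): its antipode is bijective, and it has a finite-dimensional Hopf quotient $\overline H$ whose left coinvariants form a finitely generated commutative Hopf subalgebra $H_0$. Finally, $\sigma$ is a 2-cocycle on $H$ and $A$ is a right $H$-comodule algebra.

This allows every finite-dimensional Hopf algebra, and $\mathcal O(G)$ for every affine group scheme $G$ of finite type. Our main result is the following.

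**Theorem 1.2.** *Assume Hypotheses 1.1. Each of the following holds for $A$ exactly when it holds for $A_\sigma$:*

1. *it is right noetherian (likewise left, strongly or universally noetherian);*
2. *it is Auslander-Gorenstein.*

*If $A$ is connected graded and the coaction respects the grading, then $A$ and $A_\sigma$ have equal Hilbert series, and the list continues:*

3. *it is Auslander regular;*
4. *it is Auslander-Gorenstein and Cohen-Macaulay;*
5. *it is AS-regular of global dimension $n$;*
6. *it is Koszul.*

*When $H$ is finite-dimensional, "Auslander-Gorenstein" may be weakened to "noetherian" in (4).*

Parts (5) and (6) are essentially known, and are included to complete Davies's list. A coaction on a finitely generated algebra factors through a finitely generated Hopf subalgebra, so for such algebras the theorem applies to every affine group scheme.

The key step in characteristic zero answers [EG, Question 7.2], for which [G2] gives partial results. Minimal cocycles are recalled in §2.2.

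**Theorem 1.3** (Theorem 3.4). *Let $\operatorname{char}k=0$. If a reductive group $G$ has a minimal 2-cocycle, then $G^\circ$ is a torus.*

We do not prove Theorem 1.2 for arbitrary Hopf algebras; §5 explains why that would settle an open case of the conjecture that AS-regular algebras are noetherian. Nor do we treat the Cohen-Macaulay property without the Auslander condition when $H$ is infinite-dimensional.

### 1.3 Contents

Section 2 recalls twisting functors and their supports. In §3 we observe that over a finite field two Frobenius twists of the defining representation must coincide on the support, which forces the support to be finite. Specialisation then gives Theorem 1.3 and an analogue in positive characteristic. In §4 these results are combined with the faithful flatness method of [Da] and [CS] to prove Theorem 1.2. Applications are given in §5.

### 1.4 Basic conventions and notation

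A *group* is an affine group scheme of finite type over $k$, and $\operatorname{Rep}G$ is its category of finite-dimensional modules. Reductive groups need not be connected. Unqualified, *noetherian* is two-sided. An algebra $A$ is *strongly* (*universally*) *noetherian* if $A\otimes R$ is noetherian for every commutative (every) noetherian algebra $R$. We abbreviate connected graded to c.g. and finitely generated to f.g.

## 2 Background material

### 2.1 Twisting functors

It is convenient to replace cocycles by functors.

**Definition 2.1.** Let $H$ be a Hopf algebra with bijective antipode. A *twisting functor* for $H$ is an exact $k$-linear monoidal functor $F$, from finite-dimensional right $H$-comodules to vector spaces, such that $\dim F(X)=\dim X$ for all $X$.

We extend $F$ to all comodules by direct limits. It takes comodule algebras to algebras, and $F(XY)=F(X)F(Y)$ for subcomodules $X,Y$ of a comodule algebra. A cocycle $\sigma$ gives a twisting functor with $F(A)=A_\sigma$. We write $T=F(H)$.

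For $H=\mathcal O(G)$ we speak of a twisting functor *on* $G$. Here $G$ acts on $\mathcal O(G)$ by right translation. Left translation commutes with this, so it induces an action of $G$ on $T$, and $T^N=F(\mathcal O(G/N))$ for normal subgroups $N$.

The coaction $X\to X\otimes H$ is a comodule map if $H$ coacts only on the second factor of the target. Applying $F$ gives $\iota:F(X)\to X\otimes T$, which is an algebra map when $X$ is a comodule algebra.

**Lemma 2.2.** *The following maps are bijective:*
$$\beta_X:F(X)\otimes T\to X\otimes T,\quad x\otimes t\mapsto\iota(x)t,\qquad\qquad \beta'_X:T\otimes F(X)\to X\otimes T,\quad t\otimes x\mapsto t\,\iota(x).$$

*Proof.* They are the images under $F$ of $x\otimes h\mapsto x_0\otimes x_1h$ and $h\otimes x\mapsto x_0\otimes hx_1$. These are bijective because the antipode is. ∎

### 2.2 The support

Let $F$ be a twisting functor on $G$, and let $c_{X,Y}:F(X)\otimes F(Y)\to F(Y)\otimes F(X)$ be the image of the flip. The matrix coefficients of $c_{X,Y}$ with respect to a basis of $F(X)$ are endomorphisms of $F(Y)$, natural in $Y$. As $X$ varies they span an algebra $\mathcal E$ acting on every $F(Y)$.

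If $G\subseteq GL(V)$, every object of $\operatorname{Rep}G$ is a subquotient of a sum of modules $V^{\otimes a}\otimes\det^{-b}$. Hence the image of $\mathcal E$ in $\operatorname{End}F(Y)$ is generated by the coefficients of $c_{V,Y}$. In particular, it is unchanged if we regard $F$ as a twisting functor on $GL(V)$.

Over $\mathbb C$ the next result is due to Etingof and Gelaki [EG], [G1, Theorem 3.1]. We need all characteristics, and use an argument of Bezrukavnikov [Be].

**Proposition 2.3.** *There are a closed subgroup $K\subseteq G$ and a twisting functor $F_K$ on $K$ with $F\cong F_K\circ\operatorname{Res}$, such that $F_K$ is an equivalence onto the category $\mathcal C$ of $\mathcal E$-module subquotients of the $F(Y)$.*

*Proof.* By Tannakian reconstruction, $F$ identifies $\operatorname{Rep}G$ with the finite-dimensional comodules over a Hopf algebra $L$. The maps $c_{X,Y}$ come from a cotriangular form $r$ on $L$, and $\mathcal E=r(L,-)$. The radical $I$ of $r$ is a Hopf ideal, and $\mathcal E$ is dense in $(L/I)^*$. Thus $\mathcal C$ is the symmetric tensor category of finite-dimensional $L/I$-comodules, and $\operatorname{Rep}G\to\mathcal C$ is symmetric monoidal.

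The image of $\mathcal O(G)$ is a nonzero commutative ind-algebra in $\mathcal C$. Let $Q$ be its quotient by a maximal ideal. Then $Q$ is a simple $Q$-module, so $\operatorname{End}_Q(Q)$ is a field and subquotients of finite free $Q$-modules are free. The module $X\otimes Q$ is free when $X$ comes from $\operatorname{Rep}G$, hence for all $X\in\mathcal C$. So $X\mapsto\operatorname{Hom}(\mathbf 1,X\otimes Q)$ is a symmetric fibre functor over a field.

As $\mathcal C$ has a tensor generator and $k$ is algebraically closed, $\mathcal C\simeq\operatorname{Rep}K$ for a group $K$ [De, 6.20]. The functor $\operatorname{Rep}G\to\operatorname{Rep}K$ is restriction along a homomorphism, which is a closed immersion because every object is a subquotient of a restricted one [DM, 2.21, 3.2]. Let $F_K$ be the forgetful functor of $\mathcal C$.

It remains to compare $d(Y)=\dim F_K(Y)$ with $\dim Y$. The module $Y^{\otimes a}$ has length at most $d(Y)^a$. The coefficients of its composition factors are polynomials of degree $a$ in those of $Y$, so their dimensions are polynomially bounded in $a$. Hence $\dim Y\le d(Y)$. Equality holds for restricted modules, and so by additivity for their subquotients. ∎

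We call $K$ the *support* of $F$; up to isomorphism it depends only on $\mathcal C$. We call $F$ *minimal* if $K=G$. For a cocycle this means that $r$ is nondegenerate. The functor $F_K$ is always minimal.

**Lemma 2.4** (cf. [G3, §3]). *The functor $F_K$ gives a lattice isomorphism from the ideals of $\mathcal O(G)$ stable under right translation by $K$ to the ideals of $T$. In particular, $T$ is simple if $F$ is minimal.*

*Proof.* Commutativity of $\mathcal O(G)$ gives $\beta_X=\beta'_X\circ c_{X,\mathcal O(G)}$. For an ideal $J$ of $T$ we have
$$\beta_X(F(X)\otimes J)=X\otimes J=\beta'_X(J\otimes F(X)).$$
So $J$ is an $\mathcal E$-submodule, and $J=F_K(J')$ for a $K$-submodule $J'$. Since $F_K$ respects products, $J'$ is an ideal exactly when $F_K(J')$ is. ∎

### 2.3 Homological conditions

Let $R$ be noetherian. The *grade* of a f.g. module is $j_R(M)=\inf\{i:\operatorname{Ext}^i_R(M,R)\neq0\}$. The following conditions are imposed on both sides.

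- $R$ is *Auslander-Gorenstein* (AG) if it has finite injective dimension and $j_R(N)\ge i$ for every submodule $N$ of $\operatorname{Ext}_R^i(M,R)$, for all f.g. $M$. It is *Auslander regular* if its global dimension is also finite.
- $R$ is *Cohen-Macaulay* (CM) if $j_R(M)+\operatorname{GKdim}M=\operatorname{GKdim}R<\infty$ for all f.g. $M\ne0$.

We call $R$ *tame* if it has an exhaustive $\mathbb N$-filtration by finite-dimensional subspaces with $\operatorname{gr}R$ noetherian. Noetherian c.g. algebras are tame. We use four known results.

- **(B1)** If $S$ is $\mathbb N$-filtered and $\operatorname{gr}S$ is AG, then $S$ is AG and $j_S(M)=j_{\operatorname{gr}S}(\operatorname{gr}M)$ for good filtrations of $M$ [Bj].
- **(B2)** Over an AG ring, $j(M)=\min\{j(M'),j(M/M')\}$ for $M'\subseteq M$ [Le, §4].
- **(B3)** If $R$ is AG and $\tau$ is an automorphism, then $R[x;\tau]$ is AG [Ek].
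- **(B4)** Let $\overline H$ be a finite-dimensional Hopf algebra and $T$ a left $\overline H$-comodule algebra with coinvariants $T_0$. If the canonical map $T\otimes T\to\overline H\otimes T$ is onto, then $T$ is a Frobenius extension of $T_0$. That is, on each side $T$ is f.g. projective over $T_0$, and $\operatorname{Hom}_{T_0}(T,T_0)\cong T$ as a bimodule [KT, Theorem 1.7].

## 3 Supports of twists

In this section we show that the support of a twist is severely restricted. The method is reduction to finite fields, which was used for Hopf actions in [CEW].

### 3.1 Finite supports

The first part of the following lemma is standard.

**Lemma 3.1.** *Let $\operatorname{char}k=p>0$, and let $K$ be a finite group scheme with a minimal twisting functor.*

1. *If $K$ is étale, then $p\nmid|K|$.*
2. *If $p$ is odd and the Killing form of $\mathfrak n=\operatorname{Lie}K$ is nondegenerate, then $\mathfrak n=0$.*

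*Proof.* By Lemma 2.4, $T=\operatorname{End}(P)$ with $(\dim P)^2=|K|$. Also $T^K=k$. Put $kK=\mathcal O(K)^*$. Dualising $\beta_{\mathcal O(K)}$ over $T$ gives a bijection
$$T\otimes kK\to\operatorname{End}_k(T),\qquad t\otimes u\mapsto\big(y\mapsto t\,(u\cdot y)\big).\tag{3.1}$$

(1) Each $g\in K$ acts by conjugation by a unit $u_g$. A relation $\sum a_gu_g^{-1}=0$ would put $\sum a_gu_g^{-1}\otimes g$ in the kernel of (3.1). So the $u_g$, which are proportional to the $u_{g^{-1}}^{-1}$, form a basis of $T$.

Let $S$ be a Sylow $p$-subgroup. As $H^2(S,k^\times)=0$, the $u_g$ with $g\in S$ span a copy of $kS$, over which $T$ is free. Hence $P$ is projective over $kS$ and $|S|$ divides $\dim P$. Thus $|S|^2$ divides $|K|$, which forces $S=1$.

(2) A Lie algebra with nondegenerate Killing form is perfect and has only inner derivations. Every scalar 2-cocycle is the Killing form composed with a derivation, so $H^2(\mathfrak n,k)=0$.

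By (3.1), $\mathfrak n$ acts faithfully on $T$, necessarily by inner derivations. The elements implementing these form a $K$-stable central extension of $\mathfrak n$ by $k$, whose derived algebra maps isomorphically to $\mathfrak n$. We obtain a $K$-equivariant map $\theta:\mathfrak n\to T$ with $\xi\cdot y=[\theta(\xi),y]$.

Let $\xi_i,\xi^i$ be dual bases of $\mathfrak n$. The element $\sum\theta(\xi_i)\theta(\xi^i)$ is $K$-invariant, so it is a scalar $\lambda$. For $y\in T$,
$$\sum\xi_i\cdot(\xi^i\cdot y)=2\lambda y-2\sum\theta(\xi_i)\,y\,\theta(\xi^i)=2\sum\theta(\xi_i)\,(\xi^i\cdot y).$$
By (3.1), $1\otimes\sum\xi_i\xi^i=2\sum\theta(\xi_i)\otimes\xi^i$. The $\theta(\xi_i)$ are linearly independent modulo scalars, so $\mathfrak n=0$. ∎

### 3.2 Specialisation

Let $V$ be the natural module of $GL_n$ over $\mathbb Z$. Let $\mathcal T$ be the monoidal category whose objects are tensor products of the modules $\Lambda^iV$ and $\det^{-1}$, with all equivariant maps. We use the following facts about tilting modules; see [Ja, II.B, II.E], [Do], [BEEO, §4] and [BBM].

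- **(T1)** Morphism groups in $\mathcal T$ commute with base change to any field. Over that field, the summands of direct sums of objects of $\mathcal T$ are the tilting modules.
- **(T2)** Under sums, composition and tensor product, the morphisms of $\mathcal T$ are generated by finitely many: the multiplications and comultiplications of exterior powers, the flips, and the mutually inverse maps between $\Lambda^nV\otimes\det^{-1}$ and $\mathbf 1$.
- **(T3)** Over any field, $K^b(\operatorname{Tilt})\to D^b(\operatorname{Rep}GL_n)$ is an equivalence.

For a commutative ring $R$, let $\mathfrak X(R)$ be the set of additive, rank-preserving, strict monoidal functors from $\mathcal T$ to matrices over $R$. By (T2), such a functor is a finite list of matrices satisfying polynomial equations. So $\mathfrak X$ is an affine scheme of finite type over $\mathbb Z$.

**Proposition 3.2.** *Over any field $\kappa$, each $x\in\mathfrak X(\kappa)$ extends to a twisting functor $F_x$ on $GL_n$, compatibly with field extension. Every twisting functor on $GL_n$ is isomorphic to some $F_x$.*

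*Proof.* We follow the use of Steinberg modules in [Co]. By (T1) and (T3), $x$ extends to a triangulated monoidal functor $F_x:D^b(\operatorname{Rep}GL_n)\to D^b(\kappa)$. It preserves Euler characteristics, because the objects of $\mathcal T$ span the Grothendieck group.

Given a module $X$, there is a nonzero tilting module $St$ with $X\otimes St$ tilting. In characteristic zero take $St=\kappa$. In characteristic $p$ take the Steinberg module of highest weight $(p^e-1)\rho$ with $e\gg0$. Adding $(p^e-1)\rho$ to any weight of $X$ or $X^*$ gives a dominant weight, so Kempf's vanishing theorem provides good filtrations of $X\otimes St$ and its dual.

Now $F_x(St)\ne0$, and $F_x(X)\otimes F_x(St)$ lies in degree zero. So $F_x(X)$ lies in degree zero, and $F_x$ is a twisting functor. Conversely, (T3) shows that a twisting functor is determined by its restriction to $\mathcal T$. ∎

In characteristic $p$, let $\varphi:GL_n\to GL_n$ raise matrix entries to the power $p$. The next observation is the basis of the paper.

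**Proposition 3.3.** *If $\kappa$ is finite and $x\in\mathfrak X(\kappa)$, then the support $K$ of $F_x$ over $\overline\kappa$ is finite.*

*Proof.* Let $V_m$ be the pullback of $V$ along $\varphi^m$. The $\mathcal E$-module $F_x(V_m)$ is determined by $c_{V,V_m}$, which is an $n^2\times n^2$ matrix over $\kappa$. There are only finitely many such matrices, so $F_x(V_a)\cong F_x(V_b)$ as $\mathcal E$-modules for some $a<b$.

By Proposition 2.3, $V_a\cong V_b$ as $K$-modules. Hence there is a matrix $\gamma$ such that $\varphi^a(K)$ lies in the scheme
$$\{h:\varphi^{b-a}(h)=\gamma h\gamma^{-1}\}.$$
Its tangent spaces vanish because $d\varphi=0$. So it is finite, and so is $K$. ∎

### 3.3 Characteristic zero

**Theorem 3.4.** *Let $\operatorname{char}k=0$. If a reductive group $G$ has a minimal twisting functor $F$, then $G^\circ$ is a torus.*

*Proof.* Suppose that $G^\circ$ is not a torus. We first reduce to the adjoint case. By Lemma 2.4, the maximal ideals of $F(\mathcal O(\Gamma))$, for a group $\Gamma$ on which $F$ has support $K$, correspond $\Gamma$-equivariantly to the points of $\Gamma/K$. A set of them has zero intersection exactly when it is dense.

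*Step 1: removing the central torus.* Let $Z$ be the connected centre of $G^\circ$, with character lattice $\Xi$. Put $G_1=G/Z$, and let $K_1$ be the support of $F$ on $G_1$. The action of $Z$ makes $T$ strongly $\Xi$-graded, since this is true of $\mathcal O(G)$, and $T_0=F(\mathcal O(G_1))$.

The lattice $\Xi$ acts on ideals of $T_0$ by $J\mapsto T_\lambda JT_{-\lambda}$. So it acts on $G_1/K_1$, commuting with $G_1^\circ$. The intersection $J$ of an orbit of maximal ideals is $\Xi$-stable, so $JT$ is a proper ideal of the simple ring $T$. Thus $J=0$, and every orbit is dense.

Put $K'=K_1\cap G_1^\circ$. The stabiliser in $\Xi$ of the component $G_1^\circ/K'$ acts on it with a dense orbit, through an abelian subgroup of $N_{G_1^\circ}(K')/K'$. Hence $K'$ is normal and $G_1^\circ/K'$ is abelian. As $G_1^\circ$ is semisimple, $K'=G_1^\circ$. Replacing $G$ by $K_1$, we may assume that $G^\circ$ is semisimple and nontrivial.

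*Step 2: removing the centraliser.* The group $N=C_G(G^\circ)$ is now finite. The skew group ring $T*N$ has finite length as a $T$-bimodule. So its corner ring $T^N=F(\mathcal O(G/N))$ satisfies the descending chain condition on ideals, and has finitely many maximal ideals. The support of $F$ on $G/N$ therefore has finite index. Replacing $G$ by this support, we may assume that
$$\operatorname{Inn}\mathfrak g\subseteq G\subseteq\operatorname{Aut}\mathfrak g\subseteq GL(V),$$
where $V=\mathfrak g$ is semisimple of dimension $n>0$.

*Step 3: finite data.* Let $J(n)$ be Jordan's constant. Thus a finite subgroup of $GL_n$ of order prime to the characteristic has an abelian normal subgroup of index at most $J(n)$, and its simple modules have dimension at most $J(n)$. Choose a simple $G$-submodule $Y\subseteq V^{\otimes r}$ with $\dim Y>J(n)$.

Write $V=\bigoplus V_i$ as the sum of its minimal $G$-stable ideals. These are pairwise non-isomorphic simple $G$-modules. Put $W=F(V)$ and $W_i=F(V_i)$, and let $x\in\mathfrak X(k)$ represent $F$ on $GL(V)$. Since $F$ is minimal, the following hold.

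- (a) The image of $\mathcal E$ in $\operatorname{End}W$ is $\prod\operatorname{End}W_i$.
- (b) The subspace $F(Y)\subseteq W^{\otimes r}$ is $\mathcal E$-stable, and $\mathcal E$ maps onto $\operatorname{End}F(Y)$.
- (c) The bracket gives an $\mathcal E$-linear map $b:W\otimes W\to W$, satisfying the Lie algebra axioms with respect to $c_{V,V}$. The $W_i$ are mutually annihilating ideals.
- (d) The Killing form of $b$ is nondegenerate. This form is built from $b$, the flips and the duality maps of $V$, and the last two lie in $\mathcal T$.

The action of $\mathcal E$ here is generated by the coefficients of $c_{V,V}$ and $c_{V,V^{\otimes r}}$. So (a)–(d) amount to finitely many matrix identities and the non-vanishing of finitely many determinants.

*Step 4: reduction.* Choose a f.g. subring of $k$ containing $1/2$, all these matrix entries and the inverses of these determinants. Reduce modulo a maximal ideal. We obtain a point $\bar x\in\mathfrak X(\kappa)$, with $\kappa$ finite of odd characteristic $p$, for which (a)–(d) still hold. By Proposition 3.3 the support $K$ of $F_{\bar x}$ is finite.

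By Proposition 2.3, the natural module $\overline V=\overline\kappa^{\,n}$ carries a $K$-invariant Lie bracket with nondegenerate Killing form. It is a direct sum of ideals $\overline V_i$, and by (a) every $K$-submodule is a sum of some of them. Now
$$\operatorname{Lie}K\subseteq\operatorname{Der}\overline V\cong\overline V$$
is a $K$-submodule. So its Killing form is nondegenerate, and Lemma 3.1 shows that $K$ is étale of order prime to $p$. By (b), $K$ has a simple module of dimension greater than $J(n)$. This is a contradiction. ∎

### 3.4 Positive characteristic

Here the characteristic cannot be varied, so we must choose the specialisation more carefully. Call a self-map $f$ of a finite type $\mathbb F_p$-scheme *piecewise regular* if it is a morphism on each part of a finite partition into locally closed $\mathbb F_p$-subschemes. The next lemma adapts an argument of Fakhruddin [Fa].

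**Lemma 3.5.** *Let $f$ be a piecewise regular self-map of $X$, and let $U\subseteq X$ be constructible. If $U$ contains the forward orbit of some $x\in X(k)$, then it contains an $f$-periodic point of $X(\overline{\mathbb F}_p)$.*

*Proof.* For $m_0\gg0$, the closure $Y$ of $\{f^m(x):m\ge m_0\}$ in $X_{\overline{\mathbb F}_p}$ is independent of $m_0$. There is a dense open subset $Y^\circ\subseteq Y\cap U$ on which $f$ is a morphism, and $f(Y^\circ)\subseteq Y$. The image of the orbit is dense in $Y$, while $f(Y\setminus Y^\circ)$ has dimension less than $\dim Y$. So $f$ permutes the components of maximal dimension by dominant rational maps.

Hence there are a component $Y_1$, defined over some $\mathbb F_q$, and a dense open $O\subseteq Y_1\cap U$ on which some iterate $f^t$ is a dominant morphism to $Y_1$. Hrushovski's theorem [Va, Theorem 0.1] says that an irreducible correspondence on an irreducible variety over $\overline{\mathbb F}_p$, with both projections dominant, meets the graph of every sufficiently high power of Frobenius. So $f^t(y)=\operatorname{Fr}_q^e(y)$ for some $y\in O(\overline{\mathbb F}_p)$ and $e\geq1$. Since $f$ commutes with Frobenius, $y$ is periodic. ∎

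Let $F$ be a twisting functor on $G\subseteq GL_n$. Put $(G_0,F_0)=(G,F)$. Restrict $F_m$ to the modules inflated from the scheme-theoretic image $\varphi(G_m)$. Let $G_{m+1}\subseteq\varphi(G_m)$ be the support of this restriction, and $F_{m+1}$ the resulting minimal functor. Regarded on $GL_n$, the functor $F_m$ is $F\circ(\varphi^m)^*$.

**Theorem 3.6.** *For $m\gg0$, the group $G_m$ is smooth and $G_m^\circ$ is a torus.*

*Proof.* The closed sets $\varphi^{-m}(G_m(k))$ decrease, so they stabilise. High Frobenius images of any group are smooth. Hence, after renumbering, all $G_m$ are smooth, all $F_m$ are minimal, and $G_m=\varphi^m(G)$. Thus $G_m$ is the conjugate of $G$ by an automorphism of $k$.

By Nagata's theorem it suffices to show that $G$ is linearly reductive. If it is not, some $V^{\otimes r}$ fails to be semisimple over $G$, and so over every $G_m$. Let $U\subseteq\mathfrak X_{\mathbb F_p}$ be the set of geometric points $x$ for which the $\mathcal E$-module $F_x(V^{\otimes r})$ is not semisimple. It is constructible, since the action is generated by finitely many matrices whose entries are polynomial in $x$.

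We claim that there is a piecewise regular map $f$ on $\mathfrak X_{\mathbb F_p}$ with $F_{f(x)}\cong F_x\circ\varphi^*$. For $X\in\mathcal T$, the module $\varphi^*X$ is the image of the natural map
$$(X^{\otimes p})^{S_p}\to(X^{\otimes p})_{S_p}.$$
A morphism $\varphi^*g$ is induced by $g^{\otimes p}$, and the identifications $\varphi^*X\otimes\varphi^*X'=\varphi^*(X\otimes X')$ are induced by shuffles. Since $F_x$ is exact, the data describing $F_x\circ\varphi^*$ are obtained from finitely many kernels and images of matrices polynomial in $x$. Choosing bases by row reduction defines $f$.

The orbit of a point representing $F$ lies in $U$. By Lemma 3.5, $U$ contains a periodic point $y$ over a finite field. The support $K$ of $F_y$ is finite by Proposition 3.3. Since $F_y\cong F_y\circ(\varphi^m)^*$ for arbitrarily large $m$, the group $K$ is isomorphic to a subgroup of $\varphi^m(K)$ for such $m$. So $K$ is étale. By Lemma 3.1(1) and Maschke's theorem, $V^{\otimes r}$ is a semisimple $K$-module. This contradicts $y\in U$. ∎

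## 4 Preservation of properties

Following [Da] and [CS], we compare $A$ with its twist inside a common faithfully flat extension $A\otimes T$. Since $T$ is now infinite-dimensional, the work lies in passing from $A$ to $A\otimes T$.

### 4.1 Ring extensions

**Lemma 4.1.** *Let $R$ be noetherian, and let $R\to S$ make $S$ a f.g. module on both sides. Suppose that, on both sides, $\operatorname{Ext}_R^i(S,R)$ is zero for $i\ne e$ and is isomorphic as a bimodule to $S$ for $i=e$. If $R$ is AG then so is $S$. If $R$ is CM then so is $S$.*

*Proof.* Change of rings gives $R$-module isomorphisms $\operatorname{Ext}^i_S(M,S)\cong\operatorname{Ext}_R^{i+e}(M,R)$. So $j_S=j_R-e$, and the AG condition passes to $S$. A f.g. $S$-module has the same GK dimension over $R$ and $S$ [Lo, Lemma 1.6]. Thus if $R$ is CM, then $j_S(M)+\operatorname{GKdim}M$ is independent of $M\neq0$. Taking $M=S$ identifies its value. ∎

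The lemma applies to Frobenius extensions, with $e=0$, and to quotients by a central regular element, with $e=1$.

**Lemma 4.2.** *Let $\tau$ be an automorphism of $R$, and let $S$ be $R[x;\tau,\partial]$ or $R[x^{\pm1};\tau]$. If $R$ is right noetherian, left noetherian or AG, then so is $S$. Suppose that $R$ is tame, with a filtration $\{R_a\}$ preserved by $\tau$. Then $S$ is tame, and if $R$ is AG and CM then $S$ is CM.*

*Proof.* We have $R[x^{\pm1};\tau]=R[x;\tau][y;\tau^{-1}]/(xy-1)$, where $xy-1$ is central and regular. By Lemma 4.1 we may therefore take $S=R[x;\tau,\partial]$. The first assertion follows from the Hilbert basis theorem, (B1) and (B3).

In the tame case $\operatorname{gr}R$ is f.g., so $\partial(R_a)\subseteq R_{a+c}$ for some $c\geq0$. Giving $x$ weight $c+1$ filters $S$ with associated graded ring $(\operatorname{gr}R)[x;\tau]$. So $S$ is tame.

Let $R$ be AG and CM. Let $M\ne0$ be a right $S$-module with a finite-dimensional generating space $M_0$, and put $M^i=\sum_{l\le i}M_0Rx^l$. Choose $h\ge1$ such that $x:M^i/M^{i-1}\to M^{i+1}/M^i$ is bijective for $i\ge h$. Put $N=M^h/M^{h-1}$.

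The module $\operatorname{gr}M$ contains $N\otimes_RR[x;\tau]$, which has grade $j_R(N)$. The quotient is filtered by the $M^i/M^{i-1}$ with $i<h$. These are killed by $x$, so each has grade one more than its grade over $R$. By (B1) and (B2),
$$j_S(M)=\min\{j_R(N),\,j_R(M^h)+1\}.$$
Since $R$ is CM, it suffices to prove that
$$\operatorname{GKdim}M=\max\{\operatorname{GKdim}N+1,\ \operatorname{GKdim}M^h\}.\tag{4.1}$$

Take a good filtration $\Phi_a$ of $M^h$ by finite-dimensional subspaces, with $M_0\subseteq\Phi_0$, and let $N_a$ be the image of $\Phi_a$ in $N$. The growth of $M$ is measured by $\Sigma_a=\sum_{i\le a}\Phi_ax^i$. Clearly $\dim\Sigma_a$ is at least $\dim\Phi_a$, and at least $(a+1)\dim N_a$.

As $\operatorname{gr}R$ is noetherian, the induced filtration of $M^{h-1}$ is good. Since $M^{h-1}x\subseteq M^h$, there is $c'\geq0$ with $(\Phi_b\cap M^{h-1})x\subseteq\Phi_{b+c'}$ for all $b$. Let $P_b$ be a complement to $\Phi_b\cap M^{h-1}$ in $\Phi_b$, and put $b_i=a+c'(a-i)$. Then
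$$\Phi_{b_i}x^i\subseteq P_{b_i}x^i+\Phi_{b_{i-1}}x^{i-1}\qquad(1\le i\le a).$$
Hence $\dim\Sigma_a\le\dim\Phi_{b_0}+a\dim N_{b_0}$, with $b_0=(c'+1)a$. This proves (4.1). Left modules are treated symmetrically. ∎

### 4.2 Faithful flatness

**Definition 4.3.** A nonzero algebra $D$ is *harmless* if it has a finite-dimensional generating subspace $Y\ni1$ with $\dim Y^a\asymp a^d$ for some $d$, and the following hold for every algebra $R$:

- if $R$ is right noetherian, left noetherian or AG, then so is $R\otimes D$;
- if $R$ is tame, AG and CM, then $R\otimes D$ is CM.

**Proposition 4.4.** *Let $F$ be a twisting functor for a Hopf algebra $H$ with bijective antipode. Suppose that $T=F(H)$ has an algebra homomorphism to a harmless algebra $D$. Let $A$ be an $H$-comodule algebra and $B=F(A)$.*

1. *If $A$ is right noetherian, left noetherian or AG, then so is $B$.*
2. *If $A$ is tame, AG and CM, then $B$ is CM.*

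*Proof.* Put $S=A\otimes D$. Lemma 2.2 gives an algebra map $\iota:B\to S$ for which multiplication $B\otimes D\to S$ and $D\otimes B\to S$ is bijective. So $S$ is free over $B$ on both sides, and the noetherian conditions descend from $S$ to $B$.

Suppose that $S$ is noetherian, and let $M$ be a f.g. right $B$-module. Then
$$\operatorname{Ext}^i_S(M\otimes_BS,S)\cong S\otimes_B\operatorname{Ext}_B^i(M,B),\tag{4.2}$$
and similarly on the left. So extension of scalars preserves grades, and the injective dimension of $B$ is at most that of $S$. A submodule of $\operatorname{Ext}^i_B(M,B)$ extends to a submodule of (4.2). Hence the AG condition descends.

For (2), let $X\ni1$ be a finite-dimensional subcomodule generating $A$. Then $X'=F(X)$ generates $B$. By Lemma 2.2 we may enlarge $Y$ so that
$$\iota(X')\subseteq X\otimes Y,\qquad X\otimes1\subseteq\iota(X')(1\otimes Y).$$
Since $X\otimes1$ commutes with $1\otimes Y$, induction gives $X^a\otimes1\subseteq\iota(X')^a(1\otimes Y^a)$. If $M_0$ is a finite-dimensional generating space of $M$, then inside $M\otimes_BS=M\otimes D$ we have
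$$M_0(X\otimes Y)^a\subseteq M_0X'^a\otimes Y^{2a},\qquad M_0X'^a\otimes Y^a\subseteq M_0(X\otimes Y)^{2a}.$$
Thus $\operatorname{GKdim}(M\otimes_BS)=\operatorname{GKdim}M+d$. This includes the case $M=B$. Together with the equality of grades, it shows that $B$ is CM because $S$ is. ∎

### 4.3 Twisted coordinate rings

**Theorem 4.5.** *If $H$ is commutative-by-finite and $F$ is a twisting functor for $H$, then $T=F(H)$ is harmless.*

*Proof.* For any group $G$, the algebra $F(\mathcal O(G))$ has the same growth as $\mathcal O(G)$. So it satisfies the growth condition, which also passes to finite extensions. We check the other conditions in steps.

*Step 1: if $T_0=F(H_0)$ is harmless, so is $T$.* The map $\iota:T\to H\otimes T$ makes $T$ a left $\overline H$-comodule algebra. Its coinvariants are $T_0$, since $F$ is exact. By Lemma 2.2 the canonical map $T\otimes T\to\overline H\otimes T$ is onto. By (B4), $R\otimes T$ is a Frobenius extension of $R\otimes T_0$, and Lemma 4.1 applies.

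We may therefore assume that $H=\mathcal O(G)$. The same step lets us replace $G$ by its quotient by a finite normal subgroup scheme.

*Step 2: the untwisted algebra $\mathcal O(G)$ is harmless.* By Step 1, applied to a Frobenius kernel, we may assume that $G$ is smooth. Embed $G$ in an affine space with coordinate ring $k[\mathbf y]$, with codimension $e$. The modules $\operatorname{Ext}^i_{k[\mathbf y]}(\mathcal O(G),k[\mathbf y])$ vanish for $i\neq e$. For $i=e$ we obtain the canonical module of $G$, which is trivial. Now apply Lemma 4.2 to $R\otimes k[\mathbf y]$, and Lemma 4.1 to $R\otimes k[\mathbf y]\to R\otimes\mathcal O(G)$.

*Step 3: if $K$ is the support of $F$ and $F_K(\mathcal O(K))$ is harmless, so is $T$.* Restriction of functions gives a homomorphism $T\to F_K(\mathcal O(K))$. We have $R\otimes T=F(R\otimes\mathcal O(G))$, and $R\otimes\mathcal O(G)$ is tame when $R$ is. Apply Step 2 and Proposition 4.4.

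*Step 4: if $G^\circ=Z$ is a torus, then $T$ is harmless.* The algebra $T$ is strongly graded by the character lattice $\Xi$ of $Z$, with finite-dimensional components. The algebra $T_0=F(\mathcal O(G/Z))$ is harmless by Step 1.

Tensoring with the invertible bimodules $T_\lambda$ permutes the finitely many indecomposable projective $T_0$-modules. So there is $N\geq1$ such that $T_\lambda$ is a free right $T_0$-module of rank one for all $\lambda\in N\Xi$. A generator $x$ has a right inverse $y\in T_{-\lambda}$. Then $x(yx-1)=0$, so $x$ is a unit.

It follows that
$$F(\mathcal O(G/Z[N]))=\bigoplus_{\lambda\in N\Xi}T_\lambda$$
is an iterated skew Laurent extension of $T_0$, where $Z[N]$ is the $N$-torsion subgroup scheme. The automorphisms involved preserve each $T_\lambda$. So for tame $R$ they preserve each $R_a\otimes T_\lambda$, and hence the filtrations built in Lemma 4.2. That lemma and Step 1 show that $T$ is harmless.

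*Step 5: let $\operatorname{char}k=0$, and let $U$ be the unipotent radical of $G$. If $T_0=F(\mathcal O(G/U))$ is harmless, so is $T$.* The argument extends the Ore presentation given for solvable groups in [G3].

Choose a subnormal series $U=U_0\supset\dots\supset U_d=1$ with factors $\mathbb G_a$. The algebras $C_i=\mathcal O(U_i\backslash G)$ are stable under right translation. Each map $U_{i+1}\backslash G\to U_i\backslash G$ is a $\mathbb G_a$-torsor over an affine variety, so it is trivial and $C_{i+1}=C_i[y]$.

Right translation commutes with $\partial/\partial y$. So the filtration by degree in $y$ is $G$-stable, and $y$ is invariant in the associated graded algebra. Thus $F(C_{i+1})$ has a filtration whose associated graded algebra is the polynomial ring $F(C_i)[y]$. In other words, $F(C_{i+1})=F(C_i)[x;\partial]$ for a derivation $\partial$. Hence $R\otimes T$ is an iterated differential Ore extension of $R\otimes T_0$.

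To apply Lemma 4.2, we need $R\otimes T_0$ to be tame when $R$ is. Filter $C_0$ by the powers of a generating submodule containing $1$. The resulting associated graded algebra of $R\otimes T_0$ is $F(\operatorname{gr}R\otimes\operatorname{gr}C_0)$. It is noetherian by Proposition 4.4, applied to $G/U$.

*Step 6: conclusion.* In characteristic zero we use induction on $\dim G$. By Step 3 we may assume that $F$ is minimal. If $G$ is reductive, apply Theorem 3.4 and Step 4. Otherwise apply Step 5.

In characteristic $p$, Theorem 3.6 and Step 4 show that $F_m(\mathcal O(G_m))$ is harmless for $m\gg0$. Step 3 passes from $G_m$ to $\varphi(G_{m-1})$, and Step 1 passes from there to $G_{m-1}$. Repeating this, we reach $G_0=G$. ∎

### 4.4 The main theorem

**Proof of Theorem 1.2.** Put $B=A_\sigma$. By Theorem 4.5, Proposition 4.4 applies with $D=T=H_\sigma$.

It also applies in the reverse direction. The form $\sigma^{-1}$ is a cocycle on $H^\sigma$, which has bijective antipode, and $B_{\sigma^{-1}}=A$. The algebra $(H^\sigma)_{\sigma^{-1}}$ has product $\sigma^{-1}(g_1,h_1)g_2h_2$, so it equals $(H^{\mathrm{cop}})_{\sigma^{-1}}$. The antipode preserves $H_0$ and interchanges left and right coinvariants, so $H^{\mathrm{cop}}$ is commutative-by-finite. This algebra is therefore harmless too.

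Parts (2) and (4), and the one-sided statements in (1), now follow. The rest of (1) follows from $(A\otimes R)_\sigma=A_\sigma\otimes R$. If $H$ is finite-dimensional, then $A\subseteq A\otimes T$ is a Frobenius extension. The CM arguments in Lemma 4.1 and Proposition 4.4 then make no use of the Auslander condition, which gives the final assertion.

Now let $A$ be c.g. The algebras $A$ and $B$ are the same graded vector space. Grade $S=A\otimes T$ by placing $T$ in degree zero. By Lemma 2.2, $S$ is free over $A$ and over $B$ on both sides, with bases in degree zero. Tensoring a minimal free resolution of $k$ with $S$ gives a free resolution of $T=S/S_{\geq1}$ whose differentials have entries in $S_{\geq1}$. Hence there are isomorphisms of graded $T$-modules
$$\operatorname{Tor}^A_i(k,k)\otimes T\cong\operatorname{Tor}_i^S(T,T)\cong\operatorname{Tor}_i^B(k,k)\otimes T.$$
As $T$ is noetherian, free $T$-modules have a well-defined rank. So $A$ and $B$ have the same graded Betti numbers, and hence the same global dimension. This proves (6) and, with (2), proves (3).

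Finally, if one of the algebras is AS-regular then these Tor groups are finite-dimensional [SZ, Proposition 3.1]. Base change as in (4.2) gives
$$T\otimes\operatorname{Ext}^i_A(k,A)\cong\operatorname{Ext}_S^i(T,S)\cong T\otimes\operatorname{Ext}^i_B(k,B),$$
and similarly on the other side. So the Gorenstein condition is shared. Both algebras are f.g. with the same Hilbert series, so their GK dimensions agree. This proves (5). ∎

## 5 Examples of twists

Our first application extends the noetherian results of [G1] and [G3] from connected solvable groups over $\mathbb C$ to all groups in all characteristics.

**Corollary 5.1.** *For every group $G$ and 2-cocycle $\sigma$ on $\mathcal O(G)$, the algebras $\mathcal O(G)_\sigma$ and $\mathcal O(G)^\sigma$ are universally noetherian, Auslander-Gorenstein and Cohen-Macaulay.*

*Proof.* The tame algebra $\mathcal O(G)$ has these properties by Theorem 4.5. The first algebra is its twist by $\sigma$. The second is its twist by $\sigma^{-1}\otimes\sigma$ under the two-sided translation coaction of $\mathcal O(G)^{\mathrm{cop}}\otimes\mathcal O(G)$. Apply Proposition 4.4. ∎

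The second application should be compared with the results of [GV] on algebras of $I$-type.

**Corollary 5.2.** *Let a group act linearly on $k[x_1,\dots,x_n]$. Every cocycle twist for this action is a universally noetherian, Koszul, AS-regular, Auslander regular and Cohen-Macaulay domain.*

*Proof.* Apply Theorem 1.2. A c.g. Auslander regular algebra is a domain by [Le, Theorem 4.8]. ∎

**Remark 5.3.** By [RV] and [H+], every Koszul AS-regular algebra with Hilbert series $1/(1-t)^n$ is a cocycle twist of $k[x_1,\dots,x_n]$ for Manin's universal Hopf algebra. Extending Theorem 1.2(1) to all Hopf algebras would therefore show that all these algebras are noetherian, which is an open problem. Our method does not reach that case, since Proposition 3.3 uses both the flip and the Frobenius morphism of a group.
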